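# Exact detailed balance in Monte Carlo simulations driven by an ensemble of unknown variance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monte Carlo simulations increasingly use energy differences predicted by an ensemble of surrogate models. The Penalty Ensemble Method (PEM) reduces the resulting bias by inserting the sample variance of $N$ predictions into the Metropolis rule. We show that no rule of this kind is exact: with a bounded number of Gaussian predictions of unknown variance, detailed balance forces every move to be rejected. This answers a question left open by Ceperley and Dewing. We then remove the bias entirely by making the number of predictions random. For independent Gaussian predictions and a known ceiling on the variance, $N+O(1)$ predictions per move suffice on average. For symmetric noise of unknown shape with exponential tails of scale $s$, we reproduce the noiseless Barker dynamics exactly with $O(1+s^2)$ predictions on average, which is optimal. Both the noise and the energy differences may be unbounded. With heavier tails no exact rule exists, and without symmetry the mean cost of every exact rule is infinite.

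## I. Introduction

Machine-learned potentials and inner stochastic calculations make expensive energy landscapes accessible to Monte Carlo sampling. They return an estimate of the energy difference rather than its value. Since the acceptance probability is nonlinear in this difference, even a centered error changes the sampled distribution.

Ceperley and Dewing [1] showed that a simple penalty restores detailed balance when the error is Gaussian with known variance. For an estimated variance they derived an approximate Bessel formula, and reported that they had not found an exact solution of the balance equation, their Eq. (28). Tzivrailis, Rosso and Kawasaki [2] brought the penalty to neural surrogates. Their PEM estimates the variance from a small deep ensemble and markedly reduces the bias in the lattice $\phi^4$ model. Its justification treats the estimated variance as the true one and assumes Gaussian residuals, although the residuals measured in Ref. [2] have exponential tails.

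Other exact schemes for noisy energies rely on hard bounds. This is the case for Poisson estimators [3], two-coin Barker algorithms [4] and exact minibatch methods [5]. The recent Poisson product estimator of Sanderski, Gentinetta and Carleo [6] needs an almost sure upper bound on the energy estimate, and retains a tail bias under Gaussian noise. Chen, Chewi, Daskalakis and Rakhlin [7] handle unbounded noise with exponential tails by clipping it, and reach an error $\varepsilon$ at a cost polylogarithmic in $1/\varepsilon$. Some restriction is unavoidable, since unrestricted unbiased inputs cannot be turned into a nonnegative unbiased estimator of a nonconstant function of their mean [8]. To our knowledge, no rule with zero bias and finite mean cost was known for unbounded noise of unknown law, even for a Gaussian whose variance depends on the move.

This work makes three contributions. First, we prove that the equation of Ceperley and Dewing has only the zero solution, so that no change of the penalty formula can make PEM exact. Second, we construct two exact rules that request a random number of predictions. One is an inexpensive replacement for PEM under Gaussian noise. The other, our main result, applies to every symmetric noise with exponential tails. Third, we determine the optimal cost of exactness up to a constant factor, and show what happens when each assumption is removed.

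Section II describes the noise model and the two rules. Section III states the results and discusses their cost, and Section IV summarizes their scope. The appendices contain the proofs. All results are analytical.

## II. Metropolis Algorithm

We wish to sample $p(\phi)\propto e^{-S[\phi]}$ with a symmetric proposal $\phi\to\phi'$. Our running example is the $\phi^4$ simulation of Ref. [2], where one site is updated by $\phi'_x=\phi_x+\delta$ with $\delta\sim\mathcal N(0,1)$. Let $\Delta=S[\phi']-S[\phi]$. Let $A$ and $A'$ be the acceptance probabilities of the move and of its reverse, averaged over the noise. Detailed balance reads

$$A=e^{-\Delta}A'. \tag{1}$$

Without noise it is satisfied by the Metropolis choice $\min(1,e^{-\Delta})$ and by Barker's choice [9],

$$b(\Delta)=\frac1{1+e^{\Delta}}\ \ge\ \frac12\min(1,e^{-\Delta}). \tag{2}$$

### A. Ensemble predictions

For a given move we can request predictions

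$$Y_i=\Delta+\xi_i,\qquad i=1,2,\dots$$

The errors $\xi_i$ are independent, identically distributed and drawn afresh at each step. Their law is unknown and may depend on the move. This is the setting in which Refs. [1, 2] impose detailed balance on average. In the $\phi^4$ example, $\xi_i$ is $\delta$ times the residual of the $i$th predicted gradient.

We consider two classes of noise, each specified by a known ceiling $s>0$ that may also depend on the move:

- $\mathcal G_s$: Gaussian laws $\mathcal N(0,\sigma^2)$ with unknown $\sigma\in(0,s]$.
- $\mathcal S_s$: all symmetric laws with $\mathbb E\cosh(\xi/s)\le2$.

The second class contains $\mathcal G_s$, Laplace laws of standard deviation at most $s$, and all their mixtures.

A *rule* requests predictions one at a time and may use its own random numbers. It stops almost surely after $\tau$ requests, and then accepts or rejects. It is *exact* for a class if Eq. (1) holds for every real $\Delta$ and every law in the class, when the move sees $\Delta+\xi_i$ and its reverse sees $-\Delta-\xi_i$. The two directions may use different algorithms. Our impossibility results assume only this. Our constructions achieve more: their $A$ depends on $\Delta$ alone, so the noise law may differ between the two directions.

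If one has an estimate $Y\sim\mathcal N(\Delta,w)$ with $w$ known, the penalty rule [1] accepts with probability $\min(1,e^{-Y-w/2})$. Its average is

$$A_w(\Delta)=\Phi\Big(-\frac{\Delta}{\sqrt w}-\frac{\sqrt w}{2}\Big)+e^{-\Delta}\,\Phi\Big(\frac{\Delta}{\sqrt w}-\frac{\sqrt w}{2}\Big), \tag{3}$$

where $\Phi$ is the normal distribution function. This satisfies Eq. (1). PEM applies the same rule to the mean $\bar Y_N$ of $N$ predictions, with $w$ replaced by their sample variance divided by $N$.

### B. Exact ensemble rules

A *$p$-coin* is a random bit that shows heads with probability $p$, which need not be known. We use the following theorem of Huber [10].

**Linear factory.** *Given $C>1$ and $\epsilon\in(0,1)$, there is an algorithm that turns independent $p$-coins into one $Cp$-coin whenever $Cp\le1-\epsilon$. It uses at most $9.5\,C/\epsilon$ flips on average.*

Every call to a subroutine below uses fresh predictions, so that mean costs can be computed with Wald's identity.

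#### 1. Noise completion

For Gaussian noise, we add to $\bar Y_N$ just enough noise to bring its variance to a known value $w$. Seita et al. [11] do this approximately, with an estimated variance. Here we draw from $\mathcal N(0,w-\sigma^2/N)$ exactly, without learning $\sigma$.

Choose $w$, the same for the move and its reverse, such that $\lambda=Nw/s^2>1$. Choose $T$ with $s^2<T<Nw$, and set

$$\rho=\sigma^2/T,\qquad \gamma=T/(Nw).$$

Appendix B specifies $T$ and builds a $\rho$-coin from predictions. The rule uses Poisson thinning [3]:

1. Draw $z\sim\mathcal N(0,w)$.
2. Draw a Poisson number of marks with mean $z^2\gamma/[2w(1-\gamma)]$. For each mark, draw $k\ge1$ with probability $(1-\gamma)\gamma^{k-1}$ and flip up to $k$ $\rho$-coins, stopping at the first tail. If some mark obtains $k$ heads, return to step 1.
3. Request $N$ predictions and accept with probability $\min(1,e^{-\bar Y_N-z-w/2})$.

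#### 2. Veto rule

When the shape of the noise is unknown, we first group predictions into independent, identically distributed *blocks* $X=\Delta+\eta$ such that

$$\eta\ \text{is symmetric},\qquad \mathbb E\cosh\eta\le 9/8. \tag{4}$$

From a block we make a provisional decision: $D=+1$ (accept) with probability $b(X)$, and $D=-1$ (reject) with probability $b(-X)$. This decision is biased. Now define

$$B_D(X)=\exp\big[-\tfrac12(\Delta-X+D/2)^2\big].$$

Since $b(X)/b(-X)=e^{-X}$ and $B_+(X)/B_-(X)=e^{X-\Delta}$, every value of $X$ satisfies

$$b(X)B_+(X)=e^{-\Delta}\,b(-X)B_-(X). \tag{5}$$

Confirming the decision with probability proportional to $B_D(X)$, and restarting otherwise, would therefore remove the bias. We cannot evaluate $B_D(X)$, because it contains $\Delta$. We can, however, generate a random sign whose mean is proportional to it.

**Lemma 1.** *For any real $u$, one can generate a sign $W_u\in\{-1,+1\}$ with $\mathbb E W_u=\frac34e^{-(\Delta-u)^2/2}$, using at most $156$ blocks on average.*

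The construction is in Appendix C. It cancels the characteristic function of the noise by using differences of replicates, an idea familiar from deconvolution [12].

We turn this sign into a probability after averaging over $X$ at fixed $D$. Define a $q_D$-coin as follows. Make fresh provisional decisions until one equals $D$, call its block $X'$, and report heads if $W_{X'-D/2}=-1$. The rule is:

1. Draw a block and make a provisional decision $D$.
2. Flip a $2q_D$-coin, using the linear factory with $C=2$ and $\epsilon=0.45$.
3. On heads, veto the decision and return to step 1. On tails, execute $D$.

The restart loop is that of the two-coin algorithm [4]. What is new is that the confirmation requires no bound on $\Delta$ or on the estimates.

## III. Results

### A. Ensembles of fixed size

For Gaussian predictions, PEM violates Eq. (1) at every $N\ge2$. With $v=\sigma^2/N$, monotone convergence gives

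$$\lim_{\Delta\to\infty}\frac{e^{\Delta}A}{A'}=e^{v/2}\Big(1+\frac v{N-1}\Big)^{-(N-1)/2}>1 .$$

A second violation arises when the variances at $\phi$ and $\phi'$ differ, even if both are known, because $A_v(0)=2\Phi(-\sqrt v/2)$ depends on $v$. The next result shows that the first defect cannot be repaired by a better formula.

**Theorem 1.** *Suppose that a rule uses at most $N$ Gaussian predictions and satisfies Eq. (1) on a nonempty open set of pairs $(\Delta,\sigma)$. Then it rejects almost surely, for all $\Delta$ and all $\sigma>0$.*

In particular, Eq. (28) of Ref. [1] has no nonzero solution with values in $[0,1]$. This remains true if $\sigma$ is known to lie in an arbitrarily short interval.

The result is reminiscent of Dantzig's theorem [13], that a nontrivial fixed-sample test of a Gaussian mean cannot have a power independent of $\sigma$. Theorem 1 allows $A$ to depend on $\sigma$ in any way. As in Stein's resolution of that problem [14], the way out is a random sample size.

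### B. Gaussian residuals

**Theorem 2.** *For every law in $\mathcal G_s$ and every $\Delta$, noise completion accepts with probability exactly $A_w(\Delta)$. It is therefore exact, and*

$$A\ge\big(1-\sqrt{w/2\pi}\,\big)\min(1,e^{-\Delta}),\qquad \mathbb E\tau\le N+C(\lambda).$$

*Here $C(\lambda)$ is finite and depends only on $\lambda>1$. For $\lambda\ge16$ one can take $C(\lambda)=106/\lambda$.*

Taking $\lambda$ close to one, we recover the known-variance penalty method at a variance as close as desired to the ceiling $s^2/N$. The number of extra predictions does not grow with $N$ or $s$.

### C. Non-Gaussian tails

Our main result requires no knowledge of the shape of the noise.

**Theorem 3.** *Given blocks satisfying Eq. (4), the veto rule accepts with probability exactly $b(\Delta)$, for every real $\Delta$. It uses fewer than $1.4\times10^4$ blocks on average. Such blocks can be built from*

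*(a) $\lceil9s^2\rceil$ predictions, for every law in $\mathcal S_s$;*

*(b) $O\big(1+\sigma^2+s/\sqrt{\ln(es/\sigma)}\big)$ predictions on average for $\mathcal N(0,\sigma^2)\in\mathcal G_s$, by a procedure that knows only $s$.*

The resulting Markov chain has the same law as the Barker chain driven by the true action. For the $\phi^4$ example, suppose that the gradient residuals lie in $\mathcal S_{s_0}$, so that $s=s_0|\delta|$. Every observable then has its exact equilibrium distribution, at all lattice sizes and temperatures, including the critical point. Each update costs $O(1+s_0^2)$ predictions on average. By Eq. (2), the Dirichlet form, and hence the spectral gap, is at least half that of the noiseless Metropolis chain.

### D. Runtime and acceptance probabilities

Both costs in Theorem 3 are optimal up to a constant factor.

**Theorem 4.** *Let a rule be exact for $\mathcal G_s$. If it accepts with probability at least $\alpha>0$ at $\Delta=0$ and noise level $\sigma$, then at this point*

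$$\mathbb E\tau\ \ge\ c_\alpha\Big(1+\sigma^2+\frac{s}{\sqrt{\ln(es/\sigma)}}\Big),$$

*where $c_\alpha>0$ depends only on $\alpha$.*

Setting $\sigma=s$ shows that the order $1+s^2$ is also optimal for $\mathcal S_s$. For Gaussian noise, the term $\sigma^2$ would be needed even if the variance were known. The last term is the price of not knowing it. A pessimistic ceiling thus costs slightly less than linearly in $s$, rather than quadratically.

The two rules have very different constants. Theorem 2 gives the following guarantees for noise completion:

| Parameters | Mean number of predictions | Acceptance relative to noiseless Metropolis |
|---|---|---|
| $N=3$, $\lambda=16$ | below $10$ | at least $1-0.93\,s$ |
| $N=1$, $\lambda=64$ | below $2.7$ | at least $1-3.2\,s$ |

At weak noise, the second choice has zero bias and nearly the Metropolis acceptance, with fewer evaluations than PEM at $N=3$.

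The constant for the veto rule is large and has not been optimized. Moreover, only its mean cost is bounded uniformly in $\Delta$. A provisional decision of probability about $e^{-|\Delta|}$ takes about $e^{|\Delta|}$ blocks to reproduce, so rare steps can be long. The cost of noise completion does not depend on $\Delta$.

### E. Role of the assumptions

**Theorem 5.**

*(a) For Gaussian noise with no ceiling on $\sigma$, every exact rule rejects almost surely, even if $\tau$ is unbounded.*

*(b) Let $f:[0,\infty)\to(0,1]$ be nonincreasing, and consider all symmetric laws with $\mathbb P(|\xi|>x)\le f(x)$ for all $x\geq 0$. An exact rule with positive acceptance probabilities exists for this class if and only if $f(x)\le Ce^{-cx}$ for some $C,c>0$.*

*(c) Consider all laws with $\mathbb E\xi=0$ and $\mathbb E\cosh(\xi/s)\le2$, symmetric or not. There is an exact rule for this class with $A=b(\Delta)$. However, for any exact rule, any law with $\mathbb E\cosh(\xi/s)<2$ and any $\Delta$ with $A>0$, the move or its reverse has infinite mean cost.*

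Exponential tails are therefore the heaviest that can be compensated. Part (b) is an exact counterpart of the finding of Ref. [7] that high accuracy requires light tails. Part (c) separates the two shapes of residual reported in Ref. [2], a symmetric tail in the paramagnetic phase and a one-sided tail in the ferromagnetic phase. Bias can be removed in both cases. A finite mean cost in the second case needs further information, such as the hard bound of Ref. [6].

## IV. Conclusion

We have shown that a penalty computed from a fixed number of predictions is always biased, and that a random number of predictions removes the bias. For Gaussian noise, a variance ceiling and a few extra evaluations suffice. For symmetric noise of unknown shape, exact sampling is possible precisely when the tails are exponentially bounded, and the veto rule achieves it at the optimal order of cost.

These results require fresh, independent predictions centered on the true action difference. Such predictions come, for example, from an unbiased inner Monte Carlo calculation, or from a centered stochastic surrogate that is resampled at each call. The theorems do not cover a few networks that are trained once and reused, as in the simulations of Ref. [2]. Nor do they correct an error shared by all members of the ensemble. Reducing the constant of the veto rule, and controlling the higher moments of its cost, remain open problems.

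## References

[1] D. M. Ceperley and M. Dewing, J. Chem. Phys. **110**, 9812 (1999).

[2] D. Tzivrailis, A. Rosso and E. Kawasaki, *Uncertainty in AI-driven Monte Carlo simulations*, arXiv:2506.14594.

[3] A. Beskos, O. Papaspiliopoulos, G. O. Roberts and P. Fearnhead, J. R. Stat. Soc. B **68**, 333 (2006).

[4] F. B. Gonçalves, K. Łatuszyński and G. O. Roberts, Braz. J. Probab. Stat. **31**, 732 (2017).

[5] R. Zhang, A. F. Cooper and C. De Sa, *Asymptotically optimal exact minibatch Metropolis-Hastings*, NeurIPS (2020).

[6] I. Sanderski, G. Gentinetta and G. Carleo, *Unbiased sampling from Boltzmann distributions with noisy energies*, arXiv:2609.01204.

[7] F. Chen, S. Chewi, C. Daskalakis and A. Rakhlin, *High-accuracy log-concave sampling with stochastic queries*, arXiv:2602.14342.

[8] P. E. Jacob and A. H. Thiery, Ann. Stat. **43**, 769 (2015).

[9] A. A. Barker, Aust. J. Phys. **18**, 119 (1965).

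[10] M. Huber, Combin. Probab. Comput. **25**, 577 (2016).

[11] D. Seita, X. Pan, H. Chen and J. Canny, *An efficient minibatch acceptance test for Metropolis-Hastings*, arXiv:1610.06848.

[12] A. Delaigle, P. Hall and A. Meister, Ann. Stat. **36**, 665 (2008).

[13] G. B. Dantzig, Ann. Math. Stat. **11**, 186 (1940).

[14] C. Stein, Ann. Math. Stat. **16**, 243 (1945).

[15] P. Koosis, *The Logarithmic Integral I* (Cambridge University Press, 1988), Chap. III.

[16] M. Huber, *Optimal linear Bernoulli factories for small mean problems*, arXiv:1507.00843.

[17] R. Paes Leme and R. Niazadeh, *Combinatorial Bernoulli factories with polynomially many coins*, arXiv:2611.17223.

[18] E. Kaufmann, O. Cappé and A. Garivier, J. Mach. Learn. Res. **17**(1), 1 (2016), Lemma 1.

[19] M. S. Keane and G. L. O'Brien, ACM Trans. Model. Comput. Simul. **4**, 213 (1994).

[20] R. R. Bahadur and L. J. Savage, Ann. Math. Stat. **27**, 1115 (1956).

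## Appendix A: Proof of Theorem 1

For $y\in\mathbb R^N$, let $a(y)\in[0,1]$ be the probability of accepting the move on seeing $y$. Let $\tilde a(y)$ be the probability of accepting the reverse move on seeing $-y$. Define

$$F(h,z)=\int_{\mathbb R^N}a(y)\exp\Big(h\sum_iy_i-\frac{|y|^2}{2z}\Big)dy,$$

and define $\tilde F$ in the same way from $\tilde a$. Both functions are holomorphic for $h\in\mathbb C$ and $\operatorname{Re}z>0$.

At $h=\Delta/\sigma^2$ and $z=\sigma^2$, they equal $A$ and $A'$ times a common positive factor. Equation (1) therefore gives

$$F(h,z)=e^{-hz}\tilde F(h,z) \tag{A1}$$

on an open subset of $\mathbb R^2$. By analytic continuation, Eq. (A1) holds on the whole domain.

Fix $\omega>0$. For $\operatorname{Re}z\ge1$,

$$|F(i\omega,z)|,\ |\tilde F(i\omega,z)|\ \le\ \Big(\frac{2\pi|z|^2}{\operatorname{Re}z}\Big)^{N/2}\le(2\pi)^{N/2}|z|^N .$$

Hence $G(z)=z^{-N}F(i\omega,z)$ is bounded on this half-plane. On its boundary, Eq. (A1) gives

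$$|G(1+it)|\le(2\pi)^{N/2}e^{\omega t}.$$

Using this bound for $t<0$ and boundedness for $t>0$, we find

$$\int_{-\infty}^{\infty}\frac{\ln|G(1+it)|}{1+t^2}\,dt=-\infty .$$

For a bounded holomorphic function on a half-plane, continuous up to the boundary, this integral is finite unless the function vanishes identically [15]. Thus $F(i\omega,1)=0$ for all $\omega>0$.

Letting $\omega\to0$ gives $\int a(y)e^{-|y|^2/2}dy=0$. So $a=0$ almost everywhere, and Eq. (A1) gives the same for $\tilde a$. ∎

## Appendix B: Proof of Theorem 2

**Exactness.** Set $r=\gamma\rho=\sigma^2/(Nw)\le1/\lambda$. A mark obtains all its heads with probability

$$\sum_{k\ge1}(1-\gamma)\gamma^{k-1}\rho^k=\frac{(1-\gamma)\rho}{1-r}.$$

A value $z$ therefore survives step 2 with probability $\exp\{-z^2r/[2w(1-r)]\}$. Multiplying by the density of $\mathcal N(0,w)$ shows that the surviving value has law $\mathcal N(0,w(1-r))$, and that a trial succeeds with probability $\sqrt{1-r}$.

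Since $w(1-r)=w-\sigma^2/N$, we get $\bar Y_N+z\sim\mathcal N(\Delta,w)$. Thus $A=A_w(\Delta)$.

The function $A_w$ is decreasing and satisfies Eq. (1), so $A_w(\Delta)\ge A_w(0)\min(1,e^{-\Delta})$. Finally, $A_w(0)=2\Phi(-\sqrt w/2)\ge1-\sqrt{w/2\pi}$.

**Number of $\rho$-coins.** A trial has $\gamma/[2(1-\gamma)]$ marks on average, and a mark uses $1/(1-r)$ coins on average. The mean total is at most

$$\frac{\gamma}{2(1-\gamma)(1-r)^{3/2}}. \tag{B1}$$

**Building a $\rho$-coin.** For three predictions, $Q=\sum_i(Y_i-\bar Y_3)^2$ has law $\sigma^2\chi^2_2$. For any $m>0$, reporting heads with probability $1-e^{-mQ/2T}$ gives a coin of probability

$$\frac{m\rho}{1+m\rho}. \tag{B2}$$

For general $\lambda>1$, take $T=\sqrt\lambda\,s^2$, so that $\rho\le\gamma=\lambda^{-1/2}$. The coin (B2) with $m=1$ has probability $p=\rho/(1+\rho)$, and $2p\le2/(1+\sqrt\lambda)<1$. Moreover,

$$\rho=\sum_{k\ge1}2^{-k}(2p)^k .$$

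We draw $k$ with probability $2^{-k}$, obtain $k$ $2p$-coins from the linear factory, and report heads if all of them do. Together with Eq. (B1), this bounds the extra cost by a function of $\lambda$ alone.

For $\lambda\ge16$, take instead $T=8s^2$, so that $\rho\le1/8$ and $\gamma=8/\lambda\le1/2$. We adapt Huber's random walk [16]. A similar schedule of stages appears in Ref. [17].

Start at $i=1$ in stage $j=1$. In stage $j$, flip the coin (B2) with $m=m_j=4^{1-2^{1-j}}$, decreasing $i$ by one on heads and increasing it by one on tails. If $i$ reaches $0$, report heads. If $i$ reaches $2^j$, report tails with probability $3/4$, and otherwise enter stage $j+1$.

Consider the quantity $(m_j\rho)^i$, set to zero once tails is reported. It lies in $[0,1]$, since $m_j\rho\le1/2$. With $x=m_j\rho$, a flip preserves its mean because

$$\frac{x}{1+x}\,x^{i-1}+\frac1{1+x}\,x^{i+1}=x^i .$$

A change of stage also preserves its mean, because $(m_{j+1}/m_j)^{2^j}=4$.

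Stage 1 takes one flip. Stage $j\ge2$ is entered with probability at most $4^{1-j}$. It starts at $2^{j-1}$ and has upward drift at least $1/3$, so it takes at most $3\cdot2^{j-1}$ flips on average. The mean number of flips is thus at most $1+3\sum_{j\ge2}2^{1-j}=4$.

The walk therefore terminates, and by optional stopping it reports heads with probability $\rho$. It uses at most $12$ predictions on average. With Eq. (B1), the extra cost is at most $12\gamma(16/15)^{3/2}\le106/\lambda$. ∎

## Appendix C: Proofs of Lemma 1 and Theorem 3

Equation (4) implies

$$\mathbb E\eta=0,\qquad \mathbb Ee^{\pm\eta}\le9/8,\qquad\mathbb E\eta^2\le1/4. \tag{C1}$$

### 1. The random sign

Draw $t\sim\mathcal N(0,1)$, and let $n$ be the smallest positive even integer with $n\ge t^2$. From separate sets of $n$ blocks one can form

$$U=\frac1n\sum_{i=1}^nX_i,\qquad V=\frac1n\sum_{i=1}^n(-1)^iX_i .$$

By symmetry, $V$ and $U-\Delta$ have the same symmetric law. With $c_t=\mathbb E\cos(tV)$, we therefore have

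$$\mathbb E\cos\big(t(U-u)\big)=c_t\cos\big(t(\Delta-u)\big),\qquad c_t\ge1-\frac{t^2}{8n}\ge\frac78 .$$

It remains to cancel the unknown factor $c_t$. Drawing $V$ and reporting heads with probability $\sin^2(tV/2)$ gives a $p$-coin with $p=(1-c_t)/2\le1/16$. The linear factory with $C=8$ and $\epsilon=1/2$ turns it into an $8p$-coin, using at most $152$ flips on average.

Draw $k\ge0$ with probability $\frac34\,4^{-k}$, and flip $k$ of these $8p$-coins. They all show heads with probability

$$\frac34\sum_{k\ge0}(2p)^k=\frac3{4c_t}.$$

If they do, draw $U$ and return a sign with mean $\cos(t(U-u))$. Otherwise return a fair sign.

Given $t$, the output has mean $\frac34\cos(t(\Delta-u))$. Averaging over $t$ gives $\frac34e^{-(\Delta-u)^2/2}$.

Since $\mathbb Ek=1/3$ and $\mathbb En\le\mathbb Et^2+2=3$, the mean number of blocks is at most $3(1+152/3)\le156$. This proves Lemma 1. ∎

### 2. Exactness and cost of the veto rule

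Let $P_D=\mathbb E\,b(DX)$ be the probability of the provisional decision $D$. The block $X'$ has the law of $X$ weighted by $b(DX)/P_D$. Lemma 1 then gives

$$1-2q_D=\frac{H_D}{P_D},\qquad H_D=\frac34\,\mathbb E\big[b(DX)B_D(X)\big]. \tag{C2}$$

We first check that the linear factory applies, uniformly in $\Delta$. Write $b_0=b(D\Delta)$, so that

$$\frac{b(DX)}{b_0}=\frac1{b_0+(1-b_0)e^{D\eta}} .$$

By convexity of $1/x$, this ratio is at most $b_0+(1-b_0)e^{-D\eta}$. Hence $P_D\le\frac98b_0$.

Since $\ln(1+x)\le x$, the logarithm of the same ratio is at least $-(1-b_0)(e^{D\eta}-1)$, whose mean is at least $-1/8$. Also,

$$\mathbb E\ln B_D(X)=-\tfrac18-\tfrac12\mathbb E\eta^2\ge-\tfrac14 .$$

Jensen's inequality now yields

$$H_D\ge\tfrac34e^{-3/8}\,b(D\Delta),\qquad 1-2q_D\ge\tfrac23e^{-3/8}>0.45 . \tag{C3}$$

Step 2 is thus valid, and it uses at most $43$ flips on average.

By Eq. (C2), a round ends by executing $D$ with probability $P_D(1-2q_D)=H_D$. Equation (5) gives $H_+=e^{-\Delta}H_-$. The rounds are independent, so

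$$A=\frac{H_+}{H_++H_-}=b(\Delta).$$

By Eq. (C3), $H_++H_-\ge\frac34e^{-3/8}>\frac12$, so there are fewer than two rounds on average. A $q_D$-coin costs at most $1/P_D+156$ blocks on average. The mean cost of a round is therefore at most

$$1+43\sum_{D=\pm1}P_D\Big(\frac1{P_D}+156\Big)=6795 .$$

The factor $1/P_D$, which is exponentially large for rare decisions, cancels against their probability. The total is below $1.4\times10^4$ blocks.

### 3. Blocks for $\mathcal S_s$

For $|u|\le1$, the power series gives $\cosh(ux)-1\le u^2(\cosh x-1)$. Let $X$ be the mean of $n=\lceil9s^2\rceil$ predictions, and note that $n\ge s$. Then $\eta$ is symmetric and

$$\mathbb E\cosh\eta=\big[\mathbb E\cosh(\xi/n)\big]^n\le(1+s^2/n^2)^n\le e^{1/9}<9/8 .$$

This proves part (a).

### 4. Blocks for $\mathcal G_s$

Let $Q_k=\frac1{2k}\sum_{j\le k}(Y_{2j-1}-Y_{2j})^2$, which has law $\sigma^2\chi^2_k/k$. Define

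$$\theta_k=10^{-3}\min\big(k/10,\ s^2e^{-s^2/k^2}\big).$$

Let $K$ be the first $k\ge1$ such that $Q_k\le\theta_k$ or $k\ge8s^2$. Let $X$ be the mean of $K$ fresh predictions. Then $\eta$ is symmetric and $\mathbb E\cosh\eta=\mathbb Ee^{\sigma^2/2K}$.

The values $K\ge8\sigma^2$ contribute at most $e^{1/16}$ to this mean. For $k<8\sigma^2$, the event $K=k$ requires $Q_k\le\theta_k$. The Chernoff bound $\mathbb P(\chi_k^2\le kx)\le(ex)^{k/2}$ gives

$$\mathbb P(K=k)\,e^{\sigma^2/2k}\le\Big(\frac{e\,\theta_k}{\sigma^2e^{-\sigma^2/k^2}}\Big)^{k/2}.$$

The function $x\mapsto xe^{-x/k^2}$ is log-concave, so its minimum on $[k/8,s^2]$ is attained at an endpoint. That minimum is at least $10^3\theta_k$, because $e^{-1/8}/8>1/10$. Hence

$$\mathbb E\cosh\eta\le e^{1/16}+\sum_{k\ge1}(e/1000)^{k/2}<1.12<9/8 .$$

A block costs $3K$ predictions. To bound $\mathbb EK$, set $\Lambda=\ln(s^2/2000\sigma^2)$. If $\Lambda<1$, then $K\le8s^2+1=O(1+\sigma^2)$.

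If $\Lambda\ge1$, then $\theta_k\ge2\sigma^2$ for all $k\ge k_0=\max(2\times10^4\sigma^2,\ s/\sqrt\Lambda)$. For these $k$,

$$\mathbb P(K>k)\le\mathbb P(\chi^2_k>2k)\le(2/e)^{k/2}.$$

Thus $\mathbb EK\le k_0+8$. Since $\ln(es/\sigma)\le6\Lambda$ in this case, part (b) follows. ∎

## Appendix D: Proofs of Theorems 4 and 5

Every exact rule satisfies $A\le e^{-\Delta}$, by Eq. (1).

### 1. Theorem 4

We use the sequential change-of-measure inequality [18]. If a rule accepts with probabilities $x$ and $y$ under two mutually absolutely continuous prediction laws $P$ and $Q$, then

$$\mathbb E_P\tau\cdot\mathrm{KL}(P\|Q)\ge x\ln\frac xy+(1-x)\ln\frac{1-x}{1-y}\ge x\ln\frac1y-\ln2 .$$

Take $P=\mathcal N(0,\sigma^2)$, and let $Q$ have mean $\Delta>0$. The right side is then at least $\alpha\Delta-\ln2$. We obtain three bounds.

First, a rule cannot accept before requesting a prediction, since $A\to0$ as $\Delta\to\infty$. So $\mathbb E\tau\ge\alpha$.

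Second, take $Q=\mathcal N(\Delta,\sigma^2)$ with $\Delta=2\ln2/\alpha$. Then $\mathrm{KL}=\Delta^2/2\sigma^2$, and $\mathbb E\tau\ge\alpha^2\sigma^2/(2\ln2)$.

Third, let $\ell=\ln(es/\sigma)\ge1$ and take $Q=\mathcal N(\Delta,s^2)$ with $\Delta=s\sqrt{2\ell}$. Then

$$\mathrm{KL}=\ln\frac s\sigma+\frac{\sigma^2+\Delta^2}{2s^2}-\frac12\le2\ell ,$$

so $\mathbb E\tau\ge\alpha s/\sqrt{2\ell}-1/2$. A positive linear combination of the three bounds proves the theorem. ∎

### 2. Theorem 5(a)

Let $a_n(y)$ be the probability of accepting within $n$ requests on seeing $y\in\mathbb R^n$. If $A>0$ for some Gaussian law, then $\int_{[-M,M]^n}a_n\,dy>0$ for some $n$ and $M$.

For $\Delta\ge M$, the density of $\mathcal N(\Delta,\Delta^2)$ is at least $e^{-2}/(\sqrt{2\pi}\Delta)$ on $[-M,M]$. Under this law, $A\ge c\,\Delta^{-n}$ for some $c>0$. This contradicts $A\le e^{-\Delta}$ for large $\Delta$. ∎

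### 3. Theorem 5(b)

If $f(x)\le Ce^{-cx}$, integration by parts gives $\mathbb E\cosh(\xi/s)\le1+C/(c^2s^2-1)$ for $s>1/c$. The class is then contained in $\mathcal S_s$ for $s=\sqrt{1+C}/c$, and Theorem 3 applies.

Conversely, suppose that an exact rule has $A>0$ at $\Delta=0$ without noise. For some $n\geq1$, it accepts with probability $\alpha>0$ within $n$ requests when all predictions equal zero.

Fix $x>0$, and let $\xi=\pm x$ with probability $f(x)/2$ each, and $\xi=0$ otherwise. This law belongs to the class. At $\Delta=x$, each prediction equals zero with probability $f(x)/2$. Therefore

$$\alpha\,[f(x)/2]^n\le A\le e^{-x},$$

which gives $f(x)\le2\alpha^{-1/n}e^{-x/n}$. ∎

### 4. Theorem 5(c)

**Existence.** For $|u|\le1$, the power series and $\mathbb E\xi=0$ give

$$\mathbb Ee^{u\xi/s}\le1+u^2\,\mathbb E\big(e^{|\xi|/s}-1-|\xi|/s\big)\le1+2u^2 .$$

Means of $\lceil18s^2\rceil$ predictions therefore satisfy Eq. (C1). Appendix C 2 uses only Eq. (C1) and Lemma 1, so it suffices to replace that lemma.

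Draw $t$ and $n$ as before. Let $U_j$ be a mean of $16^jn$ blocks, and set $\mu_j=\mathbb E\cos(t(U_j-u))$. Taylor's formula gives

$$|\mu_j-\cos(t(\Delta-u))|\le16^{-j}/8,\qquad|\mu_{j+1}-\mu_j|\le16^{-j}/4 .$$

A sign with mean $\mu_j$ can be generated directly. By mixing, so can a sign with mean $(\mu_{j+1}-\mu_j)/2$.

Keane and O'Brien [19] proved that, for any continuous function $\psi$ from a closed subinterval of $(0,1)$ into $(0,1)$, a $\psi(p)$-coin can be generated from an almost surely finite number of $p$-coins. Applied to an affine function, this gives a sign $W^{(j)}$ with mean $2^{j+1}(\mu_{j+1}-\mu_j)\in[-\frac12,\frac12]$.

Return a sign of mean $\mu_0$ with probability $1/2$, and $W^{(j)}$ with probability $2^{-j-2}$ for $j\ge0$. The means telescope to $\frac12\cos(t(\Delta-u))$. We thus obtain the sign of Lemma 1 with $\frac34$ replaced by $\frac12$, though without a bound on its cost. The second bound in Eq. (C3) becomes $1-2q_D>0.3$, and the veto rule with $\epsilon=0.3$ has $A=b(\Delta)$.

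**Infinite mean cost.** We use a contamination argument in the spirit of Bahadur and Savage [20]. Replace each prediction, independently with probability $\varepsilon$, by a fixed number $x$, and by $-x$ for the reverse move. The mean becomes $\Delta+\varepsilon(x-\Delta)$. For small $\varepsilon$, the new noise remains in the class by continuity.

Run the rule on the original and the contaminated sequences with the same random numbers. The decisions can differ only if one of the first $\tau$ predictions is replaced. With $\tau'$ the cost of the reverse move, this gives

$$|A_\varepsilon-A|\le\varepsilon\,\mathbb E\tau,\qquad|A'_\varepsilon-A'|\le\varepsilon\,\mathbb E\tau'.$$

Exactness for both laws requires

$$\ln(A_\varepsilon/A)-\ln(A'_\varepsilon/A')=-\varepsilon(x-\Delta).$$

If both mean costs were finite, dividing by $\varepsilon$ and letting $\varepsilon\to0$ would give

$$|x-\Delta|\le\frac{\mathbb E\tau}{A}+\frac{\mathbb E\tau'}{A'} .$$

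The right side does not depend on $x$, which is arbitrary. This is a contradiction. ∎
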